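\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title{Optimal derivative estimates for the curvature of the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shi's estimates bound the $m$-th derivative of the curvature of an $n$-dimensional Ricci flow whose curvature is at most $K$ on a ball of radius $r$ for a time $T$. We determine the best such bound for all values of $m,n,K,r,T$, up to a factor $C^m$ with $C$ an absolute constant. For complete flows the bound does not depend on the dimension, and as $KT\to0$ we find the best dimension-free bound up to a factor $(1+o(1))^m$, uniformly in $m$.
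\end{abstract}

\section{Introduction}

Much of the theory of the Ricci flow, which R. S. Hamilton introduced in \cite{Ham}, rests on the fact that a bound for the curvature yields bounds for all its derivatives. The local form of this fact is due to W.-X. Shi \cite{Shi}; see also \cite[Section 13]{Ham3}. If $|\Rm|\le K$ on a ball of radius $r$ about $x_0$ during $[0,T]$, then
\begin{equation}\label{shi}
|\nabla \Rm|^2(x_0,T)\le C(n)K^2\big(K+r^{-2}+T^{-1}\big),
\end{equation}
and $|\nabla^m\Rm|(x_0,T)\le C(K,n,m)T^{-m/2}$ for small $T$. X. Chen, L.-J. Cheng and J. Mao \cite[Theorems 4.1 and 4.4]{CCM} proved these estimates by a martingale method. C.-W. Chen \cite{Ch} gave a version that assumes bounds on the Ricci curvature and the injectivity radius.

The growth of the constants in $m$ is tied to real analyticity. S. Bando \cite{Ba} showed that on a compact manifold it is at most factorial, up to an exponential factor. B. Kotschwar \cite{Ko1} proved the local estimate $t^{m/2}|\nabla^m\Rm|\le CN^{m/2}(m+1)!$ for small $t$, with $C$ and $N$ depending on $n,K,r,T$, and he treated time derivatives of complete flows in \cite{Ko2}. These are the most precise earlier bounds known to us. For semilinear equations on Euclidean space, I. Herbst and E. Skibsted \cite{HS} and J.-Y. Chemin, I. Gallagher and P. Zhang \cite{CGZ} showed that subcritical data give a radius of analyticity at least of order $\sqrt{t\log(1/t)}$.

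In this article we find the true size of the best bound. Let $S_m$ be the supremum of $|\nabla^m\Rm|(x_0,T)$ over all $n$-dimensional flows as above, and put $\tau=\min\{T,r^2/n\}$. We prove that
\begin{equation}\label{main}
\Big(\frac{S_m}{K}\Big)^{2/m}\asymp\ \frac m\tau+\frac{m^2}{r^2}+\frac{m^2}{\tau\log\big(1+\frac1{K\tau}\big)}
\end{equation}
for all $m\ge1$, $n\ge2$ and $K,r,T>0$, with absolute constants in both directions. In particular the optimal form of \eqref{shi} is
$|\nabla\Rm|^2\le CK^2(K+nr^{-2}+T^{-1})$ with $C$ independent of $n$. For complete flows we also obtain the sharp constants in the short-time limit:
\begin{equation}\label{main2}
\sup_n S_m^2=(1+o(1))^m\,K^2\frac{m!}{(2T)^m}\,\max_{j=1,2,\dots}j^m(KT)^{2j-2}\qquad\text{as } KT\to0,
\end{equation}
uniformly in $m$.

The upper bounds follow Bando's idea of applying the maximum principle to a weighted sum of all derivatives, and Kotschwar's idea of localizing that sum by powers of a cut-off function. What we add is the choice of the weights and a cut-off function with the correct dependence on $n$. The logarithmic term in the lower bound of \eqref{main} comes from an interpolation inequality for the Gauss curvature, which holds on every complete surface.

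Section 2 contains the evolution inequalities and the cut-off function (Proposition \ref{cut}). In Section 3 we prove the weighted estimate (Theorem \ref{sum}) and the interpolation inequality (Theorem \ref{interp}). Section 4 applies them, together with several examples, to prove \eqref{main} (Theorem \ref{A}) and \eqref{main2} (Theorem \ref{B}).

\section{A cut-off function associated with the Ricci flow}

Let $g_t$, $t\in[0,T]$, be a smooth solution of $\partial_tg=-2\Ric$ on an $n$-manifold $U$ without boundary, $n\ge2$. It need not be complete. The squared norm of a tensor is the sum of the squares of its components in an orthonormal frame. We write $\Box=\partial_t-\Delta$ and $a_k=|\nabla^k\Rm|$. \emph{The letters $C$ and $c$ denote positive absolute constants, which may change from line to line. They never depend on $n$.}

A \emph{simple product} of tensors $A$ and $B$ is obtained from $\pm A\otimes B$ by contracting some indices of $A$ against indices of $B$ and permuting the others. Traces within one factor are not allowed. By the Cauchy--Schwarz inequality, its norm is at most $|A||B|$. We first redo Bando's computation in Uhlenbeck's gauge \cite{Ham2}, where only simple products occur.

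\begin{lemma}\label{evol}
For every $k\ge0$,
\[
\Box a_k^2\le-2a_{k+1}^2+16a_k\sum_{i=0}^k\binom{k+2}{i+2}a_ia_{k-i}.
\]
\end{lemma}

\begin{proof}
Let $D_t$ be the derivation on covariant tensors given by $\partial_t$ on functions and by $(D_tS)_a=\partial_tS_a+R_{ab}S_b$ on $1$-forms. Then $\partial_t|S|^2=2\langle D_tS,S\rangle$. By \cite[Theorem 7.1]{Ham}, $(D_t-\Delta)\Rm$ is a sum of eight simple products of $\Rm$ with itself.

Let $S$ have rank $p$, and let $\mathcal R_{ij}=[\nabla_i,\nabla_j]$ act on the $p$ indices of $S$. The Ricci identity and the variation of the connection give
\begin{align*}
\Delta\nabla_iS&=\nabla_i\Delta S+R_{ij}\nabla_jS+2\mathcal R_{ji}\nabla_jS+(\nabla_j\mathcal R_{ji})S,\\
D_t\nabla_iS&=\nabla_iD_tS+R_{ij}\nabla_jS+E_iS,
\end{align*}
where the derivation $E_i$ acts on $1$-forms by $(E_iS)_a=(\nabla_aR_{ib}-\nabla_bR_{ia})S_b$. By the second Bianchi identity $E_i=\nabla_j\mathcal R_{ji}$. Hence
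\[
(D_t-\Delta)\nabla_iS=\nabla_i(D_t-\Delta)S+2\mathcal R_{ij}\nabla_jS,
\]
and the last term is a sum of $2p$ simple products of $\Rm$ and $\nabla S$. Apply this to $S=\nabla^l\Rm$ for $0\le l<k$ and use the Leibniz rule. We find that $|(D_t-\Delta)\nabla^k\Rm|$ is bounded by a combination of the products $a_ia_{k-i}$, with coefficients
\[
8\binom ki+\sum_{l=0}^{k-1}2(l+4)\binom{k-1-l}{i}\le8\binom ki+8\binom{k+1}{i+2}\le8\binom{k+2}{i+2}.
\]
This proves the lemma.
\end{proof}

Cut-off functions made from the distance require a bound for the largest eigenvalue of $\Ric$. That eigenvalue can be of order $\sqrt n\,|\Rm|$, which is too large for our purpose. We solve a parabolic equation instead. Cut-off functions built from the heat equation along a Ricci flow appear in the work of Bamler and Zhang \cite{BZ}, and the quantities $P_\pm$ below are modelled on that of Li and Yau \cite{LY}.

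\begin{proposition}\label{cut}
Suppose that $|\Rm|\le1/T$ on $U\times[0,T]$ and that $B=B_{g_0}(x_0,r)$ has compact closure in $U$. Then there is a function $\eta$, smooth on a neighbourhood of $\overline B\times[0,T]$ in $U\times[0,T]$, such that on $\overline B\times[0,T]$
\[
\eta\le r,\qquad |\nabla\eta|\le1,\qquad \Box\eta\le0\ \text{ where }\eta\ge0 .
\]
Moreover $\eta\le0$ on $\partial B\times[0,T]$, and $\eta(x_0,T)\ge r-21\sqrt{nT}$.
\end{proposition}

\begin{proof}
Rescale so that $T=1$. Then $|\Ric|\le\sqrt n$. Choose a smooth compactly supported $\psi:U\to[0,1]$ equal to $1$ near $\overline B$. The metrics $x\mapsto g_{\psi(x)t}(x)$ do not depend on $t$ outside the support of $\psi$. Embed a neighbourhood of this support in a closed manifold $M$, and extend the metrics to $M$ independently of $t$. We work with this family. It satisfies $\partial_tg=-2H$ with $|H|\le\sqrt n$, and it is the given flow near $\overline B$. The tensors $H-\Ric$ and $Z=2\operatorname{div}H-\nabla\operatorname{tr}H$ vanish near $\overline B$, and their norms are at most some finite number $A$.

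Take a smooth function with gradient of norm less than $1$ that differs by less than $1/4$ from $(r-d_{g_0}(x_0,\cdot))_+$. Compose it with a smooth nondecreasing $1$-Lipschitz function that vanishes exactly for $s\le1/4$ and is at least $s-1/2$. The result $\eta_0$ vanishes outside $B$, and
\[
0\le\eta_0\le r,\quad|\nabla\eta_0|<1,\quad\eta_0(x_0)\ge r-1,\quad \nabla\eta_0=0\text{ and }\Delta\eta_0=0\text{ where }\eta_0=0.
\]
Let $\alpha(t)=\sqrt{2n/(t+\sigma)}$, with $\sigma\in(0,1]$ so small that $|\Delta\eta_0|\le\alpha(0)$. Note that $\alpha\ge\sqrt n$ and $\alpha'=-\alpha^3/(4n)$. Fix a smooth concave nondecreasing function $\beta\le4$ with $\beta(s)=s$ for $s\le3$. For $\lambda\ge2A+A^2$ put
\[
F(\eta,t)=\alpha\beta(s),\qquad s=\frac{\sqrt n(1+t)+\lambda\eta}{\alpha}.
\]
Its partial derivatives are $F_\eta=\lambda\beta'\ge0$ and $F_t=\alpha'(\beta-s\beta')+\sqrt n\beta'$. Since $0\le\beta-s\beta'\le4$, we have $|F_t|\le\alpha^3/n$. As $F$ is globally Lipschitz in $\eta$, the problem
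\[
\Box\eta=-F(\eta,t),\qquad\eta(\cdot,0)=\eta_0
\]
has a smooth solution on $M\times[0,1]$. Set $P_\pm=\pm\partial_t\eta+\alpha|\nabla\eta|^2$. We claim that, for large $\lambda$,
\begin{equation}\label{three}
|\nabla\eta|<1,\qquad P_+<0,\qquad P_-<7\alpha\qquad\text{on }M\times[0,1].
\end{equation}

At $t=0$ we have $P_-\le6\alpha$ and
\[
P_+\le\Delta\eta_0+\alpha|\nabla\eta_0|^2-\min\{3\alpha,\sqrt n+\lambda\eta_0\}.
\]
The sum of the first two terms is at most $2\alpha$ and vanishes where $\eta_0=0$. By compactness we can fix $\lambda$ so large that $P_+<0$ at $t=0$.

Suppose that \eqref{three} first fails at a time $t_*>0$. Up to that time $\partial_t\eta\le0$. So outside $B$ we have $\eta\le0$, $s\le2$ and $F_\eta=\lambda$. We compute
\begin{align*}
\Box|\nabla\eta|^2&=-2|\nabla^2\eta|^2+2(H-\Ric)(\nabla\eta,\nabla\eta)-2F_\eta|\nabla\eta|^2,\\
\Box\partial_t\eta&=2\langle H,\nabla^2\eta\rangle+\langle Z,\nabla\eta\rangle-F_\eta\partial_t\eta-F_t.
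\end{align*}
The first right-hand side is nonpositive, so $|\nabla\eta|<1$ still holds at $t_*$. Outside $B$ we have $\alpha(2A-\lambda)|\nabla\eta|^2+A|\nabla\eta|\le1/4$. Therefore, on $M\times[0,t_*]$,
\begin{equation}\label{P}
\Box P_\pm\le\mp F_t-F_\eta P_\pm+2\sqrt n|\nabla^2\eta|-2\alpha|\nabla^2\eta|^2+\tfrac14.
\end{equation}
At a point where $P_\pm\ge0$ and $|\Delta\eta|\ge2\alpha$, we have $|\nabla^2\eta|\ge2\alpha/\sqrt n\ge2$, and so
\begin{equation}\label{P2}
\Box P_\pm\le\frac{\alpha^3}n-\alpha|\nabla^2\eta|^2+\frac14\le-\frac{11\alpha^3}{4n}<7\alpha'<0.
\end{equation}

Suppose that $P_-=7\alpha$ somewhere at time $t_*$. There $\Box P_-\ge7\alpha'$ and $\Delta\eta=\partial_t\eta+F\le-2\alpha$, contrary to \eqref{P2}. Suppose instead that $P_+=0$ somewhere at time $t_*$, so that $\Box P_+\ge0$ there. If $s>3$ at that point, then $\Delta\eta\ge-\alpha+3\alpha$, again contrary to \eqref{P2}. If $s\le3$, then $F_t=\sqrt n$, and \eqref{P} gives $\Box P_+\le-\sqrt n+n/(2\alpha)+1/4<0$. This proves \eqref{three}.

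It follows that $\eta\le\eta_0$ and
\[
\eta(x_0,1)\ge r-1-7\int_0^1\alpha\,dt\ge r-21\sqrt n.
\]
Finally, $F>0$ where $\eta\ge0$.
\end{proof}

\section{Derivative inequalities}

We call the flow \emph{$(K,r,T)$-admissible at $x_0$} if $|\Rm|\le K$ on $U\times[0,T]$ and $B_{g_t}(x_0,r)$ has compact closure in $U$ for each $t\in[0,T]$. The value $r=\infty$ means that this holds for every finite radius.

For $L\ge1$ define the numbers
\begin{equation}\label{bk}
b_k=b_k(L)=\max_{j=1,2,\dots}j^ke^{-2L(j-1)}.
\end{equation}

\begin{lemma}\label{weights}
If $j$ attains the maximum in \eqref{bk}, then $k/(4L)\le j\le1+k/(2L)$. Moreover
\[
b_0=1,\qquad b_{k-1}\le b_k,\qquad kb_{k-1}\le5Lb_k,\qquad\binom{i+l}{i}b_ib_l\le e^{2L}b_{i+l}.
\]
\end{lemma}

\begin{proof}
Comparison of $j$ with $j+1$ gives $2L\ge k\log(1+1/j)\ge k/(2j)$. If $j\ge2$, comparison with $j-1$ gives $2L\le k/(j-1)$. The first two displayed assertions are clear. If $j$ is a maximizer for $b_{k-1}$, then $b_k\ge jb_{k-1}$ and $k\le4Lj+1\le5Lj$, which gives the third. The fourth follows from $\binom{i+l}{i}j_1^ij_2^l\le(j_1+j_2)^{i+l}$.
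\end{proof}

For the linear heat equation the natural weights for the squared derivatives are $(2t)^k/k!$; see for instance \cite{Le}. Dividing them by $b_k$ lets us absorb the quadratic terms in Lemma \ref{evol}.

\begin{theorem}\label{sum}
There is an absolute constant $c_0>0$ with the following property. Let $0<\delta\le1/2$ and $L\ge1$, and suppose that
\begin{equation}\label{small}
KTLe^L\le c_0\delta,\qquad(n+L)T\le c_0\delta^2r^2.
\end{equation}
Then every flow that is $(K,r,T)$-admissible at $x_0$ satisfies
\[
\sum_{k=0}^\infty\frac{(2(1-\delta)T)^k}{k!\,b_k(L)}\,|\nabla^k\Rm|^2(x_0,T)\le(1+\delta)K^2.
\]
\end{theorem}

\begin{proof}
We may assume $r<\infty$. Take $\eta$ from Proposition \ref{cut}, and put $\theta=(1-\delta/2)\,t\,\eta_+^2/r^2$ on $\overline B\times[0,T]$. Then $0\le\theta\le T$, and $\theta$ vanishes on the parabolic boundary. Where $\theta>0$,
\[
\Box\theta\le1-\delta/2,\qquad|\nabla\theta|^2\le4T\theta/r^2.
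\]
If $c_0$ is small, then $\theta(x_0,T)\ge(1-\delta)T$ by \eqref{small}. Fix $N$ and define
\[
w_k=\frac{(2\theta)^k}{k!\,b_k},\quad\phi_k=\sqrt{w_k}\,a_k,\quad\psi_k=\sqrt{w_{k-1}}\,a_k,\quad
\Phi=\sum_{k=0}^N\phi_k^2,\quad\Psi=\sum_{k=1}^{N+1}\psi_k^2,
\]
with $w_0=1$. We estimate $\Box\Phi$ where $\theta>0$.

For $k\ge1$, $w_k$ is a convex function of $\theta$ with derivative $kw_k/\theta=2w_{k-1}b_{k-1}/b_k$. So Lemma \ref{weights} gives
\[
\Box w_k\le(2-\delta)w_{k-1},\qquad|\nabla w_k|^2\le40LTr^{-2}w_kw_{k-1}.
\]
The second inequality implies $2|\nabla w_k||\nabla a_k^2|\le C\sqrt{LT}\,r^{-1}\psi_k\psi_{k+1}$. In Lemma \ref{evol} with $k\ge1$, the term $i=k$ is at most the term $i=0$. Hence
\begin{equation}\label{box}
\Box\Phi\le\Big(-\delta+\frac{C\sqrt{LT}}r\Big)\Psi+16K^3+32\sum_{\substack{i\ge0,\ l\ge1\\ k=i+l\le N}}\Gamma_{il}\,\phi_i\psi_l\psi_k,
\end{equation}
where $\Gamma_{il}=\binom{k+2}{i+2}w_k(w_iw_{l-1}w_{k-1})^{-1/2}$. Substituting the definition of $w_k$ gives
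\[
\Gamma_{il}^2=4\theta^2\Big(\frac{(k+2)(k+1)}{(i+2)(i+1)l}\cdot\frac{b_{k-1}}{b_k}\Big)^2\binom{k-1}{i}\frac{b_ib_{l-1}}{b_{k-1}}.
\]
Since $k+1\le2(i+1)l$ and $k+2\le3k$, Lemma \ref{weights} yields $\Gamma_{il}\le60TLe^L/(i+2)$. Also $\sum_l\psi_l\psi_{i+l}\le\Psi$ and $\sum_i\phi_i/(i+2)\le\sqrt\Phi$. The last term in \eqref{box} is therefore at most $CTLe^L\sqrt\Phi\,\Psi$. If $c_0$ is small, we conclude that
\begin{equation}\label{box2}
\Box\Phi\le16K^3\qquad\text{wherever }\theta>0\text{ and }\Phi\le3K^2.
\end{equation}
We may also assume $17KT\le\delta$.

Where $\theta=0$ we have $\Phi=a_0^2\le K^2$. Suppose that $\Phi-17K^3t$ exceeds $K^2$ somewhere. Then it reaches some level in $(K^2,2K^2)$ for a first time, at a point where $\theta>0$. At that point $\Phi\le3K^2$ and $\Box\Phi\ge17K^3$, contrary to \eqref{box2}. Thus $\Phi(x_0,T)\le(1+\delta)K^2$. Let $N\to\infty$.
\end{proof}

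The next result will give lower bounds. We use Kolmogorov's inequality \cite{Kol} for functions on $\R$:
\begin{equation}\label{kol}
\|f^{(k)}\|_\infty\le\tfrac\pi2\,\|f\|_\infty^{1-k/q}\,\|f^{(q)}\|_\infty^{k/q},\qquad0<k<q.
\end{equation}
If $|f|\le1$ and $|f^{(m)}|\le m^m$, it bounds $f^{(k)}$ by $Cm^k$, and $\cos ms$ shows that this cannot be improved. For the Gauss curvature of a surface, the Ricci identity allows us to replace $m^k$ by $(Ck)^k$.

\begin{theorem}\label{interp}
Let $\Sigma$ be a complete surface with Gauss curvature $\kappa$. Suppose that $|\kappa|\le\rho^{-2}$ and $|\nabla^m\kappa|\le m^m\rho^{-m-2}$ on $\Sigma$ for some $m\ge1$ and $\rho>0$. Then along every unit speed geodesic
\[
|\partial_s^k\kappa|\le(Ck)^k\rho^{-k-2},\qquad1\le k\le m.
\]
\end{theorem}

\begin{proof}
Rescale so that $\rho=1$. We first show that $|\nabla^k\kappa|\le(3m)^k$ for $k\le m$. Assume this for some $k\le m-2$. Along a geodesic, pair $\nabla^k\kappa$ with a parallel unit tensor, and apply \eqref{kol} to the first derivative with $q=m-k$. This gives $|\nabla^{k+1}\kappa|\le\sqrt2\,\frac\pi2\,m(3m)^k\le(3m)^{k+1}$, as required. Consequently
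\begin{equation}\label{range}
|\nabla^k\kappa|\le25^kk!\qquad\text{for }m/3\le k\le m.
\end{equation}
We may now assume $m\ge4$. Put $D=\lfloor m/2\rfloor-1$. Then \eqref{range} covers $D<k\le m$, and $2D+2\le m$. It remains to treat $k\le D$.

We use formal series of the kind introduced by K.-T. Chen \cite{KTC}. Let $X_1,X_2$ be the standard horizontal vector fields on the orthonormal frame bundle, and put $X_v=v^1X_1+v^2X_2$ for $v\in\mathbb C^2$. Fix a frame $u$. For a smooth function $f$ on the bundle and a finite sequence $\mathbf v=(v_1,\dots,v_q)$ in $\mathbb C^2$, define the formal power series
\[
f_{\mathbf v}(z)=\big(e^{zX_{v_1}}\cdots e^{zX_{v_q}}f\big)(u).
\]
Since the $X_v$ are derivations, $(f^2)_{\mathbf v}=(f_{\mathbf v})^2$. Let $[f]_k$ be the supremum of the modulus of the coefficient of $z^k$, taken over all $\mathbf v$ with $\sum|v_i|\le1$. By the multinomial theorem $[f]_k$ is finite, and for real unit vectors $v$,
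\begin{equation}\label{comp}
|\nabla^k\kappa(uv,\dots,uv)|\le k!\,[\kappa]_k\le|\nabla^k\kappa|.
\end{equation}
We also have
\begin{equation}\label{updown}
[f]_{k+1}\le\sup_{|v|=1}[X_vf]_k\le e(k+1)[f]_{k+1}.
\end{equation}
The first inequality follows from the identity
\[
f_{\mathbf v}(z)-f(u)=z\sum_i\int_0^1(X_{v_i}f)_{(v_1,\dots,v_{i-1},sv_i)}(z)\,ds.
\]
For the second, append $\zeta v$ to $\mathbf v$. The coefficient of $z^{k+1}$ becomes a polynomial in $\zeta\in\mathbb C$, of modulus at most $(1+|\zeta|)^{k+1}[f]_{k+1}$. Its linear coefficient is the coefficient of $z^k$ in $(X_vf)_{\mathbf v}$. Now use Cauchy's estimate on $|\zeta|=1/(k+1)$.

The Ricci identity for the $1$-form $d\kappa$ reads
\[
X_v(\kappa^2)=\pm2(X_1X_2-X_2X_1)X_{Jv}\kappa,
\]
where $J$ is rotation by a right angle. With \eqref{updown}, it gives
\begin{equation}\label{square}
[\kappa^2]_k\le C(k+2)^3[\kappa]_{k+2}\qquad(k\ge1).
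\end{equation}
Also $[\kappa^2]_0\le1$.

Let $M(s)$ be the largest of $1$ and the numbers $[\kappa]_ks^k$, $0\le k\le2D+2$. Let $1/50\le s<s'\le1/25$ and $\sum|v_i|\le1$. Denote by $P$ the part of $\kappa_{\mathbf v}$ of degree at most $D$, and by $Q$ the part with degrees in $(D,2D]$. Then $P^2$ is the part of $(\kappa^2)_{\mathbf v}-2PQ$ of degree at most $2D$. On $|z|=s$, \eqref{range}, \eqref{comp} and \eqref{square} give
\begin{align*}
|P(z)|^2&\le1+C\sum_{k=1}^{2D}(k+2)^3[\kappa]_{k+2}s^k+2\sum_{k=0}^D[\kappa]_ks^k\sum_{l>D}(25s)^l\\
&\le C(s'-s)^{-4}M(s').
\end{align*}
Use Cauchy's estimate for the terms of $M(s)$ with $k\le D$, and \eqref{range} for the others. We obtain $M(s)^2\le C(s'-s)^{-4}M(s')$. With $s_i=(2-2^{-i})/50$ this says $M(s_i)^2\le C16^iM(s_{i+1})$. Since $M(1/25)$ is finite, iteration yields
\[
M(1/50)\le\prod_{i\ge0}(C16^i)^{2^{-i-1}},
\]
and the product is an absolute constant. Thus $[\kappa]_k\le C50^k$ for $k\le D$. As $u$ was arbitrary, \eqref{comp} finishes the proof.
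\end{proof}

\section{Application to the Ricci flow}

Let $S_m=S_m(n,K,r,T)$ be the supremum of $|\nabla^m\Rm|(x_0,T)$ over all $n$-dimensional flows that are $(K,r,T)$-admissible at $x_0$. Taking products with flat factors shows that $S_m$ is nondecreasing in $n$.

\subsection{Optimal local estimate for the Riemannian curvature tensor}

\begin{theorem}\label{A}
There are absolute constants $c,C>0$ such that, for all $n\ge2$, $m\ge1$, $K,T>0$ and $0<r\le\infty$,
\[
K^2(c\Lambda)^m\le S_m(n,K,r,T)^2\le K^2(C\Lambda)^m,
\]
where
\[
\Lambda=\frac m\tau+\frac{m^2}{r^2}+\frac{m^2}{\tau\log\big(1+\frac1{K\tau}\big)},\qquad\tau=\min\Big\{T,\frac{r^2}n\Big\}.
\]
\end{theorem}

For the lower bound we need flows whose curvature oscillates.

\begin{lemma}\label{osc}
Let $p\ge1$ be an integer, and let $\ell>0$ satisfy $K\ell^2\le1$. Assume one of the following:
\[
\text{\rm(a) }T\le p\ell^2;\qquad\text{\rm(b) }r\le p\ell/4;\qquad\text{\rm(c) }n\ge3\text{ and }r\le\tfrac18\sqrt{(n-2)p}\;\ell.
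\]
Then there are an $n$-dimensional flow, a totally geodesic surface $\Sigma$ in $(U,g_T)$ and a unit speed geodesic $\gamma$ in $\Sigma$ such that the flow is $(K,r,T)$-admissible at each point of $\gamma$, and the Gauss curvature of $\Sigma$ satisfies
\[
\sup_\gamma|\partial_s^p\kappa|\ge c^pK\ell^{-p}.
\]
In cases {\rm(a)} and {\rm(c)}, $\Sigma$ is closed and the flow is admissible at each point of $\Sigma$.
\end{lemma}

\begin{proof}
In cases (a) and (b) it suffices to take $n=2$. We work on the flat torus $(\R/2\pi N\mathbb Z)^n$, with metric $\bar g$ and $N$ large, during the time interval $[0,p+1]$.

\emph{Step 1: a source term.} In case (a) let $\chi=1$. In case (b) put $y=x_2$, $d=1$ and $r_0=p$. In case (c) put $y=(x_3,\dots,x_n)$, $d=n-2$ and $r_0=\frac12\sqrt{dp}$. In these two cases let $\chi=\chi_0(|y|^2/r_0^2)$, where $\chi_0$ is a fixed smooth function with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[4,\infty)$. On $\{|y|\le2r_0\}$, the first two derivatives of $|y|^2/r_0^2$ have norms at most $4/r_0\le8$ and $2\sqrt d/r_0^2\le8$. Hence $\|\chi\|_4\le C$, where $\|h\|_k^2=\sup\sum_{i\le k}|\partial^ih|^2$.

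Let $Z$ be a standard Gaussian vector in $\R^d$. For large $N$ and $p\le t\le p+1$, we have on $\{y=0\}$
\begin{equation}\label{heat}
e^{t\Delta}\chi\ge\tfrac12\,\mathbb P(p|Z|^2\ge2r_0^2)\ge e^{-Cp}.
\end{equation}
In case (c) the probability is at least $1/12$, by the Paley--Zygmund inequality. In case (a) we simply have $e^{t\Delta}\chi=1$.

Fix a smooth $\zeta\ge0$ with support in $(0,1)$ and integral $1$. Put
\[
F=A\,\zeta(t)\,\chi\cos x_1\,dx_2^2,\qquad A=e^{-C_1p}K\ell^2,
\]
where $C_1$ is a large absolute constant.

\emph{Step 2: the forced Ricci--DeTurck flow.} Consider
\[
\partial_tg=-2\Ric+\mathcal L_Wg+F,\qquad W^k=g^{ij}\Gamma_{ij}^k,\qquad g(0)=\bar g.
\]
By the computation in \cite[Section 2]{Shi}, $h=g-\bar g$ satisfies
\begin{align*}
\partial_th_{ij}=g^{ab}\partial_a\partial_bh_{ij}+F_{ij}+\tfrac12g^{ab}g^{kl}\big(&\partial_ih_{ka}\partial_jh_{lb}+2\partial_ah_{jk}\partial_lh_{ib}-2\partial_ah_{jk}\partial_bh_{il}\\
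&-2\partial_jh_{ka}\partial_bh_{il}-2\partial_ih_{ka}\partial_bh_{jl}\big).
\end{align*}
Put $E=\sum_{i=0}^4|\partial^ih|^2$ and $G=\sum_{i=1}^5|\partial^ih|^2$, and differentiate this equation up to four times. Apart from the principal part and the source, each resulting term is a product of at least two factors $\partial^ih$, $1\le i\le5$, of total order at most $6$. The factors are contracted through $g^{-1}$, and no contraction joins two indices of the same factor. While $E\le1/4$, the eigenvalues of $g^{-1}$ lie in $[1/2,2]$, so each such term has norm at most $CG$. Therefore
\[
(\partial_t-g^{ab}\partial_a\partial_b)E\le-G+C\sqrt E\,G+CA\zeta\sqrt E.
\]
For large $C_1$, the maximum principle and continuity give $\|h\|_4\le CA$ as long as the solution exists. By standard parabolic theory it then exists on $[0,p+1]$. The Christoffel formulas give $|\Rm|\le CA$ and $|W|\le C\sqrt nA$.

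The same inspection of the equation shows that $\|(\partial_t-\Delta_{\bar g})h-F\|_2\le CA^2$. By Duhamel's formula, at time $p+1$,
\[
\big\|h-Av\cos x_1\,dx_2^2\big\|_2\le CpA^2,\qquad v=\int_0^1\zeta(s)\,e^{-(p+1-s)}e^{(p+1-s)\Delta}\chi\,ds.
\]

\emph{Step 3: the curvature.} By uniqueness, $g$ is invariant under each reflection $x_i\mapsto-x_i$ with $i\ge2$. Thus $\Sigma=\{x_3=\dots=x_n=0\}$ is totally geodesic, and the $x_1$-axis $\gamma$ is a geodesic. On $\gamma$, at time $p+1$,
\[
\kappa=-\tfrac12(\partial_1^2h_{22}+\partial_2^2h_{11}-2\partial_1\partial_2h_{12})+O(A^2)=\tfrac12Av\cos x_1+O(pA^2),
\]
with absolute implied constants. By \eqref{heat}, $v\ge e^{-Cp}$ there. If $C_1$ is large, the values of $\kappa$ at $x_1=0,\pi,\dots,p\pi$ alternate in sign and have modulus at least $Ae^{-Cp}$. Let $s_0,\dots,s_p$ be the arclength parameters of these points, so that $s_i-s_0\le2\pi i$. All terms in the divided difference of $\kappa$ at these points have the same sign. Hence
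\[
\sup_\gamma|\partial_s^p\kappa|\ge\frac{p!\,|\kappa(s_0)|}{\prod_{i=1}^p(s_i-s_0)}\ge Ae^{-Cp}.
\]

\emph{Step 4: return to the Ricci flow.} Let $\varphi_t$ be the flow of $-W$ with $\varphi_{p+1}=\mathrm{id}$. The metrics $\varphi_t^*g(t)$ solve the Ricci flow wherever $\varphi_t^*F=0$. In case (a) this holds on the whole torus for $1\le t\le p+1$.

In cases (b) and (c), $\varphi_t$ preserves $\{y=0\}$ by symmetry. Since $r_0\ge c\sqrt n$, it moves points by at most $Cp\sqrt nA\le r_0/8$ when $C_1$ is large. We therefore have a Ricci flow on $U=\{|y|<7r_0/8\}$, and we replace $\Sigma$ by $\Sigma\cap U$. At each time, the balls of radius $r_0/4$ centred on $\{y=0\}$ lie in $\{|y|\le5r_0/8\}$. The flow is flat and stationary near $t=0$, so it extends to all negative times.

Finally, multiply the metric and the time by $\ell^2$, and keep the last time interval of length $T$. The curvature is then at most $CA\ell^{-2}\le K$, and the assertions follow.
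\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
\emph{The upper bound.} Put
\[
\tau_0=\min\{\tau,1/K\},\qquad L=\min\Big\{1+\frac12\log\frac1{K\tau_0},\ \frac{r^2}{\tau_0}\Big\}\ge1.
\]
Then $K\tau_0Le^L\le e^2$ and $(n+L)\tau_0\le2r^2$. So Theorem \ref{sum}, with $\delta=1/2$, applies on $[T-c\tau_0,T]$ for a small absolute $c$. By Lemma \ref{weights}, $b_m\le(1+m/L)^m$. Hence
\[
S_m^2\le K^2C^m\Big(\frac m{\tau_0}+\frac{m^2}{r^2}+\frac{m^2}{\tau_0\big(1+\frac12\log\frac1{K\tau_0}\big)}\Big)^m.
\]
If $K\tau\le1$, then $\tau_0=\tau$ and the bracket is at most $C\Lambda$. If $K\tau>1$, the bracket is at most $2m^2K+m^2/r^2$. This is at most $2\Lambda$, because $\tau\log(1+\frac1{K\tau})\le1/K$.

\emph{The lower bound.} Put $\Theta=(S_m/K)^{2/m}$. We show that each term of $\Lambda$ is at most $C\Theta$.

Hamilton's cigar $ds^2+\tanh^2s\,d\vartheta^2$ generates a complete eternal flow with $|\Rm|\le4$. Along a geodesic through the tip, $\kappa=2\cosh^{-2}s$. The expansion $\cosh^{-2}s=-\sum_{j\in\mathbb Z}(s-i\pi(j+\frac12))^{-2}$ gives $|\partial_s^m\kappa(0)|\ge(cm)^m$ for even $m$. By \eqref{kol} we get $\sup|\partial_s^m\kappa|\ge(cm)^m$ for odd $m\ge3$, and this is clear for $m=1$. After scaling,
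\begin{equation}\label{cigar}
\Theta\ge cm^2K.
\end{equation}

If $Kr^2\ge1/16$, then \eqref{cigar} gives $\Theta\ge cm^2/r^2$. Otherwise the same inequality follows from Lemma \ref{osc}(b) with $p=m$ and $\ell=4r/m$.

It remains to treat the first and third terms of $\Lambda$. If $K\tau\ge1/256$, both are at most $Cm^2K$. So assume $K\tau<1/256$. If $n=2$ and $\tau=r^2/2$, both are at most $Cm^2/r^2$. In all other cases, (a) or (c) of Lemma \ref{osc} holds for every $p$ with $\ell=16\sqrt{\tau/p}$. For each $p$ we obtain a closed surface $\Sigma$ on which
\begin{equation}\label{surf}
|\kappa|\le K,\qquad|\nabla^m\kappa|\le S_m,\qquad\sup_\gamma|\partial_s^p\kappa|\ge c^pK(p/\tau)^{p/2}.
\end{equation}
The middle inequality holds because $\Sigma$ is totally geodesic and the flow is admissible at all its points. The choice $p=m$ gives $\Theta\ge cm/\tau$.

Now choose $p=\lceil\log(1+\frac1{K\tau})\rceil$. We must show $\Theta\ge cm^2/(p\tau)$, and for $m\le p$ this has just been done. Let $m>p$, and put $\rho^2=\min\{m^2/\Theta,1/K\}$. By \eqref{cigar}, $\rho^2\ge cm^2/\Theta$. By \eqref{surf}, the hypotheses of Theorem \ref{interp} hold with this $\rho$. Its conclusion for $k=p$ gives
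\[
c^pK(p/\tau)^{p/2}\le(Cp)^p\rho^{-p-2}.
\]
Since $K\ge e^{-p}/\tau$, it follows that $\rho^2\le Cp\tau$. Therefore $\Theta\ge cm^2/(p\tau)$.
\end{proof}

\begin{remark}
For $m=1$, $\Lambda$ is comparable to $K+nr^{-2}+T^{-1}$. So Theorem \ref{A} contains \eqref{shi} and the Ricci flow estimates of \cite{CCM}. In \cite{CCM} the metrics are complete on a larger manifold, and the equation is imposed only on an open subset $U$. All our examples are of this kind, so the estimate is optimal in that setting as well.
\end{remark}

\subsection{Sharp constants for complete flows}

\begin{theorem}\label{B}
Put
\[
\mathcal P_m=K^2\frac{m!}{(2T)^m}\max_{j=1,2,\dots}j^m(KT)^{2j-2}.
\]
For every $\varepsilon>0$ there is $N_0$ such that, if $KT\le1/N_0$, then
\begin{align*}
S_m(n,K,\infty,T)^2&\le e^{\varepsilon m}\mathcal P_m&&\text{for all }m\ge1,\ n\ge2,\\
S_m(n,K,\infty,T)^2&\ge e^{-\varepsilon m}\mathcal P_m&&\text{whenever }m+n\ge N_0.
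\end{align*}
\end{theorem}

\begin{proof}
Let $L=\log\frac1{KT}$, so that the maximum in $\mathcal P_m$ is $b_m(L)$.

\emph{The upper bound.} Fix a small $\delta>0$ and put $L'=(1-\delta)L$. For large $L$ we have $KTL'e^{L'}=L'e^{-\delta L}\le c_0\delta$, so Theorem \ref{sum} applies with $L'$. If $j$ is a maximizer for $b_m(L')$, then Lemma \ref{weights} gives
\[
b_m(L')\le e^{2\delta L(j-1)}b_m(L)\le e^{2\delta m}b_m(L).
\]
Hence $S_m^2\le(1+\delta)(1-\delta)^{-m}e^{2\delta m}\mathcal P_m$, which suffices.

\emph{The lower bound for large $m$.} We use the periodic counterpart of the solution of King \cite{Ki} and Rosenau \cite{Ro}:
\[
g_t=u\,(dx^2+dy^2),\qquad u=\frac{\sinh t}{\cosh t-\cos x},\qquad t>0.
\]
Direct differentiation gives $\partial_tu=\partial_x^2\log u$, so this is a complete Ricci flow. Its scalar curvature is $R=u-\coth t$, and $|\Rm|=|R|\le1/\sinh t$.

Let $s$ be arclength along the geodesic $y=0$, measured from $x=0$, and put $\mu=\coth(t/2)$. One computes $(\partial_su)^2=u(\mu-u)(u-1/\mu)$. Hence $u=\mu\operatorname{dn}^2(\sqrt\mu\,s/2)$, where the Jacobi function has modulus $1/\cosh(t/2)$. The classical Fourier series \cite[Section 22.11]{NIST} gives
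\begin{equation}\label{four}
R=\text{const}+8\omega^2\sum_{j\ge1}\frac{jq^j}{1-q^{2j}}\cos j\omega s.
\end{equation}
Here $q$ is the nome, so $q\sim e^{-t}/4$ as $t\to\infty$. The period is $2\pi/\omega=\int_0^{2\pi}\sqrt u\,dx$, and $u$ has mean $1$ in $x$, so $\omega\ge1$. The Fourier coefficients of $\partial_s^mR$ now show that, for large $t$,
\begin{equation}\label{four2}
\sup|\nabla^m\Rm|(\cdot,t)\ge j^me^{-j(t+2)}\qquad\text{for all }j,m\ge1.
\end{equation}

Let $j$ be a maximizer for $b_m(L)$, and put $P=m/(2j)$. By Lemma \ref{weights}, $1/P\le2/m+1/L$, so $P$ is large when $m$ and $L$ are. Define $t_0$ by $\sinh t_0=Pe^L$. Then $L\le t_0\le L+\log3P$. Restrict the flow to $[t_0,t_0+P]$, and multiply the metric and the time by $T/P$. The new flow lasts for a time $T$ and has $|\Rm|\le K$. By \eqref{four2},
\[
S_m^2\ge\Big(\frac PT\Big)^{m+2}j^{2m}e^{-2j(t_0+P+2)}\ge K^2\Big(\frac m{2eT}\Big)^mb_m(L)\,(3e^2P)^{-m/P}.
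\]
By Stirling's formula this is at least $e^{-\varepsilon m}\mathcal P_m$, in every dimension, once $m$ and $L$ exceed a constant depending only on $\varepsilon$.

\emph{The lower bound for fixed $m$ and large $n$.} Finitely many values of $m$ remain, and for them $b_m(L)=1$ when $L$ is large. By scaling we may take $T=1/2$, so that $\mathcal P_m=K^2m!$.

Put $k=m+2$ and fix a small $\delta>0$. On $\R^N$ consider the tensor-valued function
\[
f(x)=\chi(|x|^2/N)\,x^{\otimes k},
\]
where $\chi$ is smooth with values in $[0,1]$, equal to $1$ on $[0,1+\delta]$ and to $0$ on $[1+2\delta,\infty)$. The tensor $\partial^i(x^{\otimes k})$ is a sum over the injections of $i$ indices into $k$ positions. Each summand has squared norm $N^i|x|^{2(k-i)}$. The inner product of two different summands lies between $0$ and $N^{i-1}|x|^{2(k-i)}$. So, as $N\to\infty$,
\[
|\partial^i(x^{\otimes k})|^2=(1+o(1))\frac{k!}{(k-i)!}N^i|x|^{2(k-i)}.
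\]
The first two derivatives of $\chi(|x|^2/N)$ have norm $O(N^{-1/2})$. A standard Gaussian vector $Z\in\R^N$ satisfies $|Z|^2>(1+\delta)N$ with exponentially small probability, while $\sup|\partial^kf|$ grows at most polynomially in $N$. Consequently
\begin{equation}\label{ratio}
\sup|\partial^2f|^2\le(1+o(1))\,k(k-1)(1+2\delta)^mN^k,\qquad|\mathbb E\,\partial^kf(Z)|^2=(1+o(1))\,k!\,N^k.
\end{equation}

Fix a large $N$, and let $f_\alpha$, $1\le\alpha\le N^k$, be the components of $f$. On a large flat torus of dimension $N+N^k$, with coordinates $(x,y)$, put $h=\sum_\alpha f_\alpha(x)\,dy_\alpha^2$. For small $a$, the Ricci--DeTurck flow starting from $\bar g+ah$ exists on $[0,1/2]$. It equals $\bar g+ae^{t\Delta}h+O(a^2)$ in every $C^l$ norm, by smooth dependence on the initial data. Here the implied constants may depend on all the data fixed so far.

The nonzero components of the linearized curvature of $h$ are $\pm\frac12\partial_i\partial_jf_\alpha$, each in four positions. The associated Ricci flow therefore satisfies
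\[
\sup|\Rm|\le a\sup|\partial^2f|+O(a^2),\qquad|\nabla^m\Rm|(0,\tfrac12)=a\,|e^{\Delta/2}\partial^kf(0)|+O(a^2).
\]
As the torus grows, $e^{\Delta/2}\partial^kf(0)$ tends to $\mathbb E\,\partial^kf(Z)$. For small $K$, choose $a=(1-\delta)K/\sup|\partial^2f|$, so that $|\Rm|\le K$. Take $\delta$ small, then $N$ and the torus large, and finally $K$ small. Then \eqref{ratio} gives $S_m^2\ge e^{-\varepsilon m}K^2m!$ for all $n\ge N+N^k$.
\end{proof}

\begin{remark}
Let $\rho$ be the radius of convergence of $\sum_m|\nabla^m\Rm|(x_0,T)\,z^m/m!$ for a complete flow with $|\Rm|\le K$. The estimates of \cite{Ba,Ko1} give a lower bound for $\rho$ of order $\sqrt T$ for small $T$. Since $b_m(L)\le e^{2L}(m/(2eL))^m$, Theorem \ref{B} gives
\[
\rho\ge(2-o(1))\sqrt{T\log\tfrac1{KT}}\qquad\text{as }KT\to0.
\]
The constant $2$ is optimal in every dimension. Indeed, \eqref{four} shows that the periodic flow has $\rho\le\log(1/q)\le t+2$ at $s=0$ for large $t$. Rescaling it as in the proof, but with $P=L$, gives $\rho\le\sqrt{T/L}\,(2L+\log3L+2)$.
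\end{remark}

\begin{remark}
For fixed $m$, Theorem \ref{B} shows that the best dimension-free constant in $|\nabla^m\Rm|\le C_mKT^{-m/2}$ tends to $\sqrt{m!/2^m}$ as $KT\to0$. We have not determined the exact constant when $m$ and $n$ are both fixed, or when $KT$ is not small. In those cases Theorem \ref{A} gives it up to the factor $C^m$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BZ} R. H. Bamler and Q. S. Zhang, Heat kernel and curvature bounds in Ricci flows with bounded scalar curvature, Adv. Math. 319 (2017), 396--450.
\bibitem{Ba} S. Bando, Real analyticity of solutions of Hamilton's equation, Math. Z. 195 (1987), 93--97.
\bibitem{CGZ} J.-Y. Chemin, I. Gallagher and P. Zhang, On the radius of analyticity of solutions to semi-linear parabolic systems, arXiv:2004.03908.
\bibitem{Ch} C.-W. Chen, Shi-type estimates of the Ricci flow based on Ricci curvature, arXiv:1602.01939.
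\bibitem{KTC} K.-T. Chen, Integration of paths, geometric invariants and a generalized Baker--Hausdorff formula, Ann. of Math. 65 (1957), 163--178.
\bibitem{CCM} X. Chen, L.-J. Cheng and J. Mao, A probabilistic method for gradient estimates of some geometric flows, arXiv:1312.6484.
\bibitem{Ham} R. S. Hamilton, Three-manifolds with positive Ricci curvature, J. Differential Geom. 17 (1982), 255--306.
\bibitem{Ham2} R. S. Hamilton, Four-manifolds with positive curvature operator, J. Differential Geom. 24 (1986), 153--179.
\bibitem{Ham3} R. S. Hamilton, The formation of singularities in the Ricci flow, Surveys in Differential Geometry II, International Press, 1995, 7--136.
\bibitem{HS} I. Herbst and E. Skibsted, Analyticity estimates for the Navier--Stokes equations, Adv. Math. 228 (2011), 1990--2033.
\bibitem{Ki} J. R. King, Exact polynomial solutions to some nonlinear diffusion equations, Phys. D 64 (1993), 35--65.
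\bibitem{Kol} A. N. Kolmogorov, On inequalities between the upper bounds of the successive derivatives of an arbitrary function on an infinite interval, Amer. Math. Soc. Translation no. 4 (1949).
\bibitem{Ko1} B. Kotschwar, A local version of Bando's theorem on the real-analyticity of solutions to the Ricci flow, arXiv:1111.0355.
\bibitem{Ko2} B. Kotschwar, Time-analyticity of solutions to the Ricci flow, arXiv:1210.3083.
\bibitem{Le} M. Ledoux, L'alg\`ebre de Lie des gradients it\'er\'es d'un g\'en\'erateur markovien, Ann. Sci. \'Ecole Norm. Sup. 28 (1995), 435--460.
\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, Acta Math. 156 (1986), 153--201.
\bibitem{NIST} F. W. J. Olver et al. (eds.), NIST Handbook of Mathematical Functions, Cambridge University Press, 2010.
\bibitem{Ro} P. Rosenau, Fast and superfast diffusion processes, Phys. Rev. Lett. 74 (1995), 1056--1059.
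\bibitem{Shi} W.-X. Shi, Deforming the metric on complete Riemannian manifolds, J. Differential Geom. 30 (1989), 223--301.
\end{thebibliography}
\end{document}
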